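# THE LEAST FAVORABLE CONTAMINATION FOR THE SIGNED RANK INTERVAL

Claude

*Autonomous unpublished manuscript*

Yohai and Zamar (2004) found the exact minimum coverage of the sign test interval over a contamination neighborhood. They left open the same problem for the Wilcoxon signed rank interval and conjectured that the worst contamination is a point mass at infinity. We prove this for all sample sizes above an absolute constant, simultaneously for all confidence levels, contamination fractions and continuous symmetric target distributions. The minimum coverage is given by an exact, distribution-free formula. We also give bounds valid for every sample size, and show that the resulting interval can be shorter than the robust sign test interval.

*Key words and phrases.* Confidence interval, contamination neighborhood, signed rank test, subset sums, unimodality.

**1. Introduction.** A distribution-free interval can lose its coverage when a few observations come from a source other than the one under study. To model this, let $F$ be the target distribution and suppose that the data are drawn from a member of

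$$\mathcal F_\varepsilon(F)=\{(1-\varepsilon)F+\varepsilon H: H\text{ a distribution on }\mathbb R\}.$$

An interval can be recalibrated without waste only if its minimum coverage over this set is known.

Huber (1965, 1968) obtained finite sample robust tests and confidence limits around specified models. Rieder (1981) showed that rank statistics have distribution-free stochastically extreme laws under gross errors; see also Rieder (1982). This determines the maximum level of a one-sided rank test. It does not determine that of a two-sided test, because the two tails are maximized by different contaminations, and adding the two maxima can nearly double the true level.

Yohai and Zamar (2004, Theorem 1) solved the two-sided problem for the sign test. Ando, Kakiuchi and Kimura (2009) and Kakiuchi and Kimura (2012) carried their construction to more general neighborhoods, again with sign statistics. More recently, Luo and Gao (2026) studied the optimal order of the length of robust intervals when $\varepsilon$ is unknown, which is a different question from exact calibration.

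In their Section 4, Yohai and Zamar identify the least favorable distribution for the signed Wilcoxon statistic as the main obstacle to extending their theorem. They conjecture that it places the contamination at $+\infty$ or $-\infty$. We know of no earlier solution. The law of the sign statistic depends on $H$ through a single number, so a property of the binomial family suffices. The law of the signed rank statistic depends on the ranks and signs of all the outliers. Moreover, once those ranks are removed, the sum of the remaining signed ranks need not be unimodal.

Section 1.1 fixes notation and Section 1.2 states the main theorem. Section 2 derives robust intervals and tests, and Section 3 compares their length with that of the sign test interval. Section 4 describes what remains open. Proofs are in the Appendix.

1.1. *The signed rank interval.* We make the following assumption on the target, and none on $H$.

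(A1) $F$ is continuous and symmetric about $\theta$.

Write $N_r=r(r+1)/2$ and $N=N_n$. Given a sample $x_1,\dots,x_n$, let $w_{(1)}\le\dots\le w_{(N)}$ be the ordered averages $(x_i+x_j)/2$, $i\le j$. The signed rank statistic is

$$W_\theta=\#\{i\le j: x_i+x_j>2\theta\}.$$

For an integer $0\le k<N/2$, the associated interval is $I_k=[w_{(k+1)},w_{(N-k)})$; see Hettmansperger (1984). It contains $\theta$ exactly when $k<W_\theta<N-k$.

1.2. *The main result.* Let $Z\sim\text{Binomial}(n,1-\varepsilon)$, let $B_1,B_2,\dots$ be Bernoulli$(1/2)$ variables, all independent, and put $V=\sum_{i=1}^Z iB_i$. Thus $V$ is a null Wilcoxon statistic with a binomial sample size. Define

$$\alpha^*(n,k,\varepsilon)=1-P(k<V<N-k),$$

$$\alpha^\circ(n,k,\varepsilon)=P(V\le k)+P(V\le k-N_{n-Z}).$$

THEOREM 1. *There is an absolute constant $n_0$ with the following property. Let $F$ satisfy* (A1), *let $0\le\varepsilon<1$ and $0\le k<N/2$, and let $x_1,\dots,x_n$ be a random sample from $G\in\mathcal F_\varepsilon(F)$.*

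(a) *If $n\ge n_0$, then*

$$\inf_{G\in\mathcal F_\varepsilon(F)}P_G(\theta\in I_k)=1-\alpha^*(n,k,\varepsilon).\tag{1.1}$$

(b) *For every $n$, if $H$ is the point mass at $y$, the coverage tends to $1-\alpha^*(n,k,\varepsilon)$ as $y\to\pm\infty$. It equals this value if $F$ is concentrated on $[\theta-b,\theta+b]$ and $H$ on one of $(\theta+b,\infty)$ and $(-\infty,\theta-b)$.*

(c) *For every $n$, the infimum in* (1.1) *lies between $1-\alpha^\circ(n,k,\varepsilon)$ and $1-\alpha^*(n,k,\varepsilon)$.*

Parts (a) and (b) prove the conjecture for $n\ge n_0$. Equation (1.1) has no error term, and $n_0$ does not depend on $k$, $\varepsilon$ or $F$. The constant is effective, but we have not computed it, and our estimates would give a very large value. For $n<n_0$ we prove only (b) and (c). Part (c) sharpens the bound $2P(V\le k)$ on the error probability that comes from adding the two one-sided maxima.

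**2. Coverage and level robustness.**

2.1. *Robust intervals and tests.* Given $\alpha\in(0,1)$, let $k_n$ be the largest $k<N/2$ with $\alpha^*(n,k,\varepsilon)\le\alpha$, when one exists. Computing it requires only binomial probabilities and the usual null distributions of the Wilcoxon statistic.

For $n\ge n_0$, the interval $I_{k_n}$ has coverage at least $1-\alpha$ for every $F$ satisfying (A1) and every $G\in\mathcal F_\varepsilon(F)$. No larger $k$ has this property, even for a single $F$. Equivalently, the test that rejects $\theta=\theta_0$ when $\min(W_{\theta_0},N-W_{\theta_0})\le k_n$ has maximum level exactly $\alpha^*(n,k_n,\varepsilon)$. Using $\alpha^\circ$ in place of $\alpha^*$ gives a conservative procedure that is valid for every $n$.

The proof works conditionally on the outliers and on the distances of the clean observations from $\theta$. The guarantees therefore persist if the outliers depend on each other, or if the clean observations have different continuous distributions symmetric about $\theta$. The clean observations must remain independent of each other and of the outliers.

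2.2. *Larger neighborhoods.* The same formula covers neighborhoods that combine contamination with total variation. Let $\mathcal F_{\varepsilon,\gamma}(F)$ consist of the distributions $G$ such that $G(A)\ge(1-\varepsilon)F(A)-\gamma$ for all Borel sets $A$.

COROLLARY 1. *Suppose that $F$ satisfies* (A1), *$n\ge n_0$, $\gamma>0$ and $\varepsilon+2\gamma<1$. Then*

$$\min_{G\in\mathcal F_{\varepsilon,\gamma}(F)}P_G(\theta\in I_k)=1-\alpha^*(n,k,\varepsilon+2\gamma).$$

**3. Length of the robust interval.** We compare $I_{k_n}$ with the robust sign test interval when the design contamination is of the same order as the sampling error. Let $z(b)$ be the $1-\alpha$ quantile of the absolute value of a normal variable with mean $b$ and variance one.

THEOREM 2. *Suppose that $F$ satisfies* (A1) *and has a square integrable density $f$ that is continuous and positive at $\theta$. Let $l_n^W$ and $l_n^S$ be the lengths of $I_{k_n}$ and of the interval of Yohai and Zamar, both designed for coverage $1-\alpha$ and $\varepsilon=\kappa/\sqrt n$, with $\kappa\ge0$. For samples from $F$,*

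$$\sqrt n\,l_n^W\to\frac{z(\sqrt3\kappa)}{\sqrt3\int f^2},\qquad \sqrt n\,l_n^S\to\frac{z(\kappa)}{f(\theta)}\qquad\text{in probability.}$$

For normal $F$ the limiting ratio is $\sqrt{2/3}\,z(\sqrt3\kappa)/z(\kappa)$. Calibrating by the sum of the one-sided maxima would replace $z(\sqrt3\kappa)$ by $z(0)+\sqrt3\kappa$. Table 1 shows both ratios.

TABLE 1. *Limiting length relative to the robust sign test interval (normal target, $\alpha=0.05$)*

| $\kappa$ | 0 | 0.25 | 0.50 | 0.75 | 1 |
|---|---|---|---|---|---|
| Calibration by $\alpha^*$ | 0.82 | 0.86 | 0.94 | 1.00 | 1.04 |
| Sum of one-sided maxima | 0.82 | 0.97 | 1.06 | 1.11 | 1.14 |

The signed rank interval is the shorter one up to about $\kappa=0.75$, and much of this advantage depends on exact calibration. For heavier contamination, or when the target may be asymmetric, the sign test interval is preferable.

**4. Possible extensions and further research.** We expect (1.1) to hold for all $n$, but small samples need another argument. Our proof raises the ranks of the outliers step by step and shows that no step lowers the rejection probability. This can fail for small $n$. With $n=5$ and $k=6$, positive outliers of ranks $\{1,5\}$ give rejection probability $7/8$, whereas ranks $\{2,5\}$ give $6/8$.

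It would also be useful to know which other scores have the property in Theorem 1. Monotonicity is not enough. Take $n=6$ and scores $(1,1,2,2,2,2)$, and accept when the scores of the positive observations add up to 5. A single outlier has no effect on the acceptance probability. Two outliers of the same sign give acceptance probability $1/8$ at the highest ranks and $0$ at the lowest. For small $\varepsilon$, contamination just to the right of $\theta$ is therefore worse than contamination at infinity.

## APPENDIX

Write $[n]=\{1,\dots,n\}$. For a finite set $R$ of positive integers, let $\sigma(R)$ be the sum of its elements. Let $Q_R(u)$ be the number of subsets of $R$ with sum $u$, and put $M_R(u)=\sum_{v\le u}Q_R(v)$. Both vanish for $u<0$, and $Q_R(u)=Q_R(\sigma(R)-u)$. We call $R$ *regular from $K$* if

$$Q_R(v)\le Q_R(u)\quad\text{for all integers } v\le u \text{ with } K\le u\le\sigma(R)/2.$$

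We use one external combinatorial result: the coefficients of $\prod_{i=1}^r(1+q^i)$ are symmetric and unimodal [Hughes (1977), Stanley (1980)]. In other words, $[r]$ is regular from every $K$.

LEMMA 1. *For integers $j$ and $g,h\ge0$, let*

$$D_R(j;g,h)=M_R(j)-M_R(j-g)-M_R(j-h)+M_R(j-g-h).$$

*If $2j<\sigma(R)+g+h$ and $R$ is regular from $\min\{h,\sigma(R)-j\}$, then $D_R(j;g,h)\ge0$.*

PROOF. Put $\sigma=\sigma(R)$, $\psi(u)=Q_R(u)-Q_R(u-h)$ and $J=\{j-g+1,\dots,j\}$. Then $D_R(j;g,h)=\sum_{u\in J}\psi(u)$ and $\psi(\sigma+h-u)=-\psi(u)$. If $u\in J$ and $2u>\sigma+h$, then

$$j-g+1\le\sigma+h-j\le\sigma+h-u<u,$$

so $\psi(u)$ cancels against another term of the sum.

Every remaining term has $2u\le\sigma+h$. If $u<h$, then $\psi(u)=Q_R(u)\ge0$. Otherwise $u'=\min(u,\sigma-u)$ satisfies $\min\{h,\sigma-j\}\le u'\le\sigma/2$ and $u'\ge u-h$. Hence $Q_R(u)=Q_R(u')\ge Q_R(u-h)$. □

Now fix $n$ and $0\le k<N/2$. A *configuration* $(S,p)$ consists of a set $S\subset[n]$ and the sum $p$ of one of its subsets. Here $S$ represents the ranks of the outliers and $p$ the rank sum of the positive ones. Throughout,

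$$m=|S|,\quad r=n-m,\quad s=\sigma(S),\quad T=[n]\setminus S,\quad e=\sigma(T)-N_r.$$

Define

$$\rho(S,p)=M_T(k-p)+M_T(k-(s-p)).$$

By complementation, this counts the sets $A\subset T$ for which $p+\sigma(A)\le k$ or $p+\sigma(A)\ge N-k$. The two possibilities are exclusive, so $\rho(S,p)\le2^r$. Also $\rho(S,p)=\rho(S,s-p)$. With $S_m=\{r+1,\dots,n\}$, put

$$\rho_m^*=\rho(S_m,0)=M_{[r]}(k)+M_{[r]}(k-N+N_r).$$

Our aim is to show that $\rho(S,p)\le\rho^*_m$.

LEMMA 2. *For every $n$ and every configuration, $\rho(S,p)\le M_{[r]}(k)+M_{[r]}(k-s)$.*

PROOF. If $2k\ge N_r+s$, the right side is at least $M_{[r]}(k)+M_{[r]}(N_r-k)\ge2^r$, which suffices. Otherwise Lemma 1 gives $D_{[r]}(k;p,s-p)\ge0$. The $i$th smallest element of $T$ is at least $i$, so $M_T\le M_{[r]}$. Therefore

$$\rho(S,p)\le M_{[r]}(k-p)+M_{[r]}(k-s+p)\le M_{[r]}(k)+M_{[r]}(k-s).\qquad\square$$

The next lemma supplies a substitute for unimodality when some ranks are missing. Saddle point and Fourier proofs of monotonicity for partitions into distinct parts go back to Roth and Szekeres (1954) and Odlyzko and Richmond (1982), and we follow that approach. Here the estimate must be uniform over all dense sets and must reach far into the tail.

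LEMMA 3. *There is an absolute constant $L_0$ with the following property. Let $L_0\le L\le n$ be integers, and let $R\subset[n]$ satisfy $|[\ell]\setminus R|\le0.46\,\ell$ for all integers $\ell$ with $L\le\ell\le n$. Then $R$ is regular from $L^2/1000$.*

PROOF. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, and $L_0$ is taken large. Fix integers $v<u$ with $L^2/1000\le u\le\sigma(R)/2$, and put $w=u-v$.

*Step 1: tilting.* Choose $\lambda\ge0$ such that $\sum_{j\in R}jp_j=u$, where $p_j=1/(1+e^{\lambda j})$. Let $Y=\sum_{j\in R}j\xi_j$, with independent $\xi_j\sim\text{Bernoulli}(p_j)$. Then $P(Y=a)$ is proportional to $Q_R(a)e^{-\lambda a}$, so it suffices to prove

$$P(Y=v)\le e^{\lambda w}P(Y=u).\tag{A.1}$$

If $\lambda>0$, then $u\le\sum_{j\ge1}je^{-\lambda j}=\{2\sinh(\lambda/2)\}^{-2}\le\lambda^{-2}$. Thus $\lambda L\le32$. Set $\ell=\min\{n,\max(L,\lceil1/\lambda\rceil)\}$, with $\ell=n$ if $\lambda=0$. Then $L\le\ell\le n$ and $\lambda\ell\le32$, and either $\ell=n$ or $\lambda\ge1/\ell$. It follows that

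$$p_j(1-p_j)\ge c\ \ (j\le\ell),\qquad \operatorname{Var}Y\le C\ell^3,\qquad\sum_{j\in R}j^4p_j\le C\ell^5.\tag{A.2}$$

Let $\phi$ be the characteristic function of $Y-u$.

*Step 2: the modulus of $\phi$.* We have $|\phi(t)|^2=\prod_{j\in R}\{1-4p_j(1-p_j)\sin^2(jt/2)\}$. By (A.2),

$$|\phi(t)|\le e^{-c\Sigma(t)},\qquad \Sigma(t)=\sum_{j\in R\cap[\ell]}\sin^2(jt/2).$$

For an integer $1\le d\le\ell/25$, at least $\ell-d-0.92\ell\ge\ell/25$ pairs $(j,j+d)$ have both entries in $R\cap[\ell]$. Summing the inequality

$$\sin^2(dt/2)\le2\sin^2(jt/2)+2\sin^2((j+d)t/2)$$

over these pairs gives $\Sigma(t)\ge(\ell/100)\sin^2(dt/2)$. For $0<|t|\le\pi$, take $d=\min(\lfloor\ell/25\rfloor,\lfloor\pi/|t|\rfloor)$. Then $|\sin(dt/2)|\ge d|t|/\pi\ge c\min(\ell|t|,1)$, and so

$$|\phi(t)|\le\exp\{-c\min(\ell^3t^2,\ell)\}.\tag{A.3}$$

Put $t_0=\ell^{-7/5}$. In particular, $|\phi(t)|\le\exp(-c\ell^{1/5})$ for $t_0\le|t|\le\pi$.

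*Step 3: the argument of $\phi$.* Let $|t|\le t_0$ and $|x|\le j|t|$, and put $\chi_j(x)=1-p_j+p_je^{ix}$. We claim that $|\chi_j(x)|\ge1/2$. This is clear if $p_j<1/4$. If $p_j\ge1/4$, then $\lambda j\le\log3$, so $j\le2\ell$ and $|x|\le1$, and the claim again holds.

Let $g_j(x)=\arg\chi_j(x)-p_jx$, using the continuous branch with $g_j(0)=0$. Differentiation gives

$$g_j'(x)=-\frac{p_j(1-p_j)(1-2p_j)(1-\cos x)}{|\chi_j(x)|^2}.$$

Since $1-2p_j=\tanh(\lambda j/2)\le\lambda j/2$, we get $|g_j'(x)|\le\lambda jp_jx^2$. The sum $\sum_{j\in R}g_j(jt)$ is an argument of $\phi(t)$. By (A.2), its absolute value is at most $C\lambda\ell^5|t|^3\le C\ell^{-1/5}$. Together with (A.3), this gives

$$\operatorname{Re}\phi(t)\ge0,\qquad|\operatorname{Im}\phi(t)|\le C\lambda\ell^5|t|^3e^{-c\ell^3t^2}\qquad(|t|\le t_0).\tag{A.4}$$

Moreover, $\operatorname{Re}\phi(t)\ge1-t^2\operatorname{Var}(Y)/2\ge1/2$ for $|t|\le t_1=c_1\ell^{-3/2}$, where $c_1\le1$ is a suitable absolute constant.

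*Step 4: inversion.* Steps 2 and 3 give

$$2\pi P(Y=u)=\int_{-\pi}^\pi\operatorname{Re}\phi\ge t_1-2\pi e^{-c\ell^{1/5}}\ge c\ell^{-3/2}.\tag{A.5}$$

Next,

$$2\pi\{P(Y=u)-P(Y=v)\}=\int_{-\pi}^\pi\{\operatorname{Re}\phi(t)(1-\cos wt)+\operatorname{Im}\phi(t)\sin wt\}\,dt.$$

On $|t|\le t_0$ the first term is nonnegative. As $w\ge1$, its integral there is at least

$$\frac12\int_{-t_1}^{t_1}(1-\cos wt)\,dt=t_1\Big(1-\frac{\sin wt_1}{wt_1}\Big)\ge ct_1^3.$$

For large $L_0$, this exceeds the absolute value of the whole integral over $|t|>t_0$, which is at most $C\exp(-c\ell^{1/5})$. By (A.4), the second term contributes on $|t|\le t_0$ at most

$$Cw\lambda\ell^5\int t^4e^{-c\ell^3t^2}dt\le Cw\lambda\ell^{-5/2}$$

in absolute value. Using (A.5), we conclude that

$$P(Y=v)\le P(Y=u)+Cw\lambda\ell^{-5/2}\le P(Y=u)(1+C\lambda w/\ell).$$

This implies (A.1) once $L_0\ge C$. □

LEMMA 4. *There are absolute constants $K$ and $n_1$ with the following property. Let $n\ge n_1$ and $1\le m<0.45n$. Let $R=T$, or let $R=T\setminus\{b\}$ for some $b\in T$ with $b>\min S$. Then $R$ is regular from $e$, and also from $\max(K,s/4)$.*

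PROOF. We may assume $L_0\ge146$. Take $K=L_0^2$ and $n_1=4K$. Call $\ell$ *deficient* if $|[\ell]\setminus R|>0.46\ell$. Since $m+1\le0.46n$, the integer $n$ is not deficient. Let $L\le n$ be the least integer $L\ge L_0$ such that no $\ell$ with $L\le\ell\le n$ is deficient. By Lemma 3, $R$ is regular from $L^2/1000$. Note also that

$$e=\sum_{i\in T}|S\cap[i]|.\tag{A.6}$$

*Case 1* ($L>L_0$). Here $L-1$ is deficient, so

$$h=|S\cap[L-1]|>0.46(L-1)-1\ge0.45L.$$

Hence $s/4\ge h^2/8\ge L^2/1000$. The number of elements of $T$ exceeding $L-1$ is

$$r-(L-1-h)\ge0.55n-0.54(L-1)-1\ge n/200.$$

By (A.6), $e\ge hn/200\ge L^2/1000$. Both claims follow.

*Case 2* ($L=L_0$). Now $R$ is regular from $K$, which proves both claims unless $e<K$. Suppose that $e<K$ and let $a=\min S$. By (A.6), $e\ge r-a+1$. Since $r>2K$, we get $a>K$, and so $[K]\subset R$.

For $0\le u\le K$, $Q_R(u)$ is therefore the number of all partitions of $u$ into distinct parts. This number is nondecreasing in $u$, because adding one to the largest part is an injection. Thus $R$ is regular from $0$, and both claims follow. □

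The following lemma is the conditional form of Theorem 1(a).

LEMMA 5. *There is an absolute constant $n_0$ such that $\rho(S,p)\le\rho_m^*$ for all $n\ge n_0$, all $0\le k<N/2$ and all configurations.*

PROOF. If $m=0$ there is nothing to prove. If $S=\{a\}$, then $\rho(S,p)=M_T(k)+M_T(k-a)=M_{[n]}(k)$ for every $a$, so equality holds. If $k\ge N_r$, then $\rho_m^*\ge2^r\ge\rho(S,p)$. Assume from now on that $m\ge2$ and $k<N_r$. In particular,

$$\sigma(T)-k\ge e+1.\tag{A.7}$$

*Case 1* ($m\ge0.45n$). If $s>k$, Lemma 2 gives $\rho(S,p)\le M_{[r]}(k)\le\rho_m^*$. Suppose that $s\le k$. We have $N_m\ge0.10125n^2$ and $N_r\le0.15125n^2+0.275n$. For large $n$ it follows that $k\ge s\ge N_m\ge N_r/2$, whence $\rho_m^*\ge2^{r-1}$. Also,

$$\sigma(T)/2-k=(N-s)/2-k\ge(N-3N_r)/2\ge n^2/50.$$

The sum of a uniformly chosen subset of $T$ has mean $\sigma(T)/2$ and variance at most $n^3/4$. Chebyshev's inequality gives $M_T(k)\le2^r\cdot625/n$. For $n\ge2500$ we obtain $\rho(S,p)\le2M_T(k)\le2^{r-1}\le\rho_m^*$.

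*Case 2* ($m<0.45n$ and $s\ge4K$). We first give all the outliers the same sign. By symmetry we may assume $s-p\ge s/2$. Then

$$\rho(S,0)-\rho(S,p)=D_T(k;p,s-p)\ge0.$$

Indeed, Lemma 1 applies because $2k<N=\sigma(T)+s$, and because of Lemma 4, (A.7) and $s-p\ge\max(K,s/4)$.

We next raise their ranks. If $S\ne S_m$, let $a$ be the least element of $S$ with $a+1\in T$. Put $S'=(S\setminus\{a\})\cup\{a+1\}$ and $R=T\setminus\{a+1\}$. Then

$$\rho(S,0)=M_R(k)+M_R(k-a-1)+M_R(k-s)+M_R(k-s-a-1),$$

$$\rho(S',0)=M_R(k)+M_R(k-a)+M_R(k-s-1)+M_R(k-s-a-1).$$

Therefore

$$\rho(S',0)-\rho(S,0)=D_R(k-a;1,s-a).$$

We check the hypotheses of Lemma 1, using Lemma 4 for regularity.

- We have $\sigma(R)+1+(s-a)=N-2a>2(k-a)$.
- By (A.7), $\sigma(R)-(k-a)=\sigma(T)-k-1\ge e$.
- Either $S$ has an element larger than $a$, or the minimality of $a$ and $m\ge2$ force $a-1\in S$. In both cases $s-a\ge(s-1)/2\ge\max(K,s/4)$.

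Hence $\rho(S,0)\le\rho(S',0)$. The move preserves $m$ and increases $s$, so we remain in Case 2. After finitely many moves we reach $S_m$.

*Case 3* ($m<0.45n$ and $s<4K$). For $n\ge4K$ we have $n\in T$. Pick $a\in S$. Let $p_0\le p_1$ be the rank sums of the two sign classes of $S\setminus\{a\}$, so that $p_0+p_1=s-a$. The unordered pair $\{p,s-p\}$ is either $\{p_0,p_1+a\}$ or $\{p_0+a,p_1\}$.

Put $S'=(S\setminus\{a\})\cup\{n\}$ and $R=T\setminus\{n\}$. Then

$$\rho(S',p_0)=M_R(k-p_0)+M_R(k-p_0-a)+M_R(k-p_1-n)+M_R(k-p_1-n-a).$$

Substituting $M_T(u)=M_R(u)+M_R(u-n)$ in $\rho(S,p)$, we find that $\rho(S',p_0)-\rho(S,p)$ equals, in the two respective cases,

$$D_R(k-p_0-a;\,p_1-p_0,\,n-a)\qquad\text{or}\qquad D_R(k-p_0;\,p_1-p_0,\,n+a).$$

In both cases the arguments $(j;g,h)$ satisfy $\sigma(R)+g+h-2j=N-2k>0$. For large $n$ they also satisfy $h\ge n-4K\ge K$ and $\sigma(R)-j\ge N/2-4K-n\ge K$. By Lemma 4, $R$ is regular from $K$, so Lemma 1 gives $\rho(S,p)\le\rho(S',p_0)$. Since $\sigma(S')\ge n\ge4K$, Case 2 applies to $(S',p_0)$. □

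PROOF OF THEOREM 1. Take $\theta=0$. Generate each observation from $F$ with probability $1-\varepsilon$ and from $H$ otherwise. The number $r$ of clean observations has the law of $Z$.

Rank the observations by increasing absolute value, placing the positive ones first within each group of ties. Then $x_i+x_j>0$ exactly when the higher ranked of $x_i$ and $x_j$ is positive. Hence $W_0$ is the sum of the ranks of the positive observations, even if $H$ has atoms.

Condition on which observations are outliers, on their values, and on the absolute values of the clean observations. Since $F$ is continuous, almost surely no clean observation is zero or tied with another observation in absolute value. The conditioning therefore fixes the set $S$ of ranks of the outliers and the rank sum $p$ of the positive outliers. By symmetry of $F$, the signs of the clean observations remain independent and fair. The conditional probability that $0\notin I_k$ is thus $2^{-r}\rho(S,p)$. On the other hand,

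$$2^{-r}\rho_m^*=1-P(k<V<N-k\mid Z=r).\tag{A.8}$$

In the bounded situation of part (b), $S=S_m$ and $p\in\{0,s\}$ almost surely. For a point mass at $y$, this event has probability tending to one as $y\to\pm\infty$. Averaging (A.8) over $r$ proves (b), and hence the upper bound in (c).

Since $s\ge N_m$, Lemma 2 gives

$$2^{-r}\rho(S,p)\le P(V\le k\mid Z=r)+P(V\le k-N_{n-r}\mid Z=r).$$

Averaging proves the lower bound in (c). Finally, for $n\ge n_0$, Lemma 5 and (A.8) give $P_G(0\notin I_k)\le\alpha^*(n,k,\varepsilon)$ for every $H$. Together with (b), this proves (a). □

PROOF OF COROLLARY 1. Let $G\in\mathcal F_{\varepsilon,\gamma}(F)$. The measure $\nu=\min\{G,(1-\varepsilon)F\}$ has mass at least $1-\varepsilon-\gamma$. Both $\nu$ and its reflection $\nu'$ about $\theta$ are bounded by $(1-\varepsilon)F$, so $\min(\nu,\nu')$ has mass at least $1-\varepsilon-2\gamma$. This last measure is continuous, symmetric and bounded by $G$. Normalizing it gives a distribution $F'$ that satisfies (A1) and has $G\in\mathcal F_{\varepsilon+2\gamma}(F')$. Theorem 1(a) yields the lower bound.

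For equality, choose $b>0$ with $(1-\varepsilon)F(\theta-b)=\gamma$. Let $G$ be the restriction of $(1-\varepsilon)F$ to $(\theta-b,\infty)$, plus an atom of mass $\varepsilon+\gamma$ at a point beyond $\theta+b$. Then $G\in\mathcal F_{\varepsilon,\gamma}(F)$. It consists of a symmetric part on $[\theta-b,\theta+b]$ and mass $\varepsilon+2\gamma$ on $(\theta+b,\infty)$, so Theorem 1(b) applies. □

PROOF OF THEOREM 2. We have $(n-Z)/\sqrt n\to\kappa$ in probability. Lyapunov's theorem, applied conditionally on $Z$, shows that

$$n^{-3/2}(N-2V)=n^{-3/2}(N-N_Z)+n^{-3/2}(N_Z-2V)$$

is asymptotically normal with mean $\kappa$ and variance $1/3$. Since $1-\alpha^*(n,k,\varepsilon)=P(|N-2V|<N-2k)$, it follows that

$$k_n/N=\tfrac12-\{\zeta+o(1)\}/\sqrt n,\qquad\zeta=z(\sqrt3\kappa)/\sqrt3.$$

The rest is the classical linearization argument [Lehmann (1963)]. Let $E_n$ be the empirical distribution function of the $N$ averages. The density of $(x_1+x_2)/2$ is continuous and equals $2\int f^2$ at $\theta$. For fixed $h$, the increment $E_n(\theta+h/\sqrt n)-E_n(\theta)$ differs by $O(1/n)$ from a $U$-statistic with mean $\{2h\int f^2+o(1)\}/\sqrt n$ and variance $O(n^{-3/2})$. By monotonicity, uniformly for bounded $h$,

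$$\sqrt n\{E_n(\theta+h/\sqrt n)-\tfrac12\}=\Delta_n+2h\int f^2+o_P(1),$$

where $\Delta_n=\sqrt n\{E_n(\theta)-1/2\}=O_P(1)$. The endpoints of $I_{k_n}$ are therefore

$$\theta+\frac{\pm\zeta-\Delta_n}{2\sqrt n\int f^2}+o_P(n^{-1/2}),$$

which gives the first limit.

The sign test interval is $[x_{(k+1)},x_{(n-k)})$, with $k$ calibrated from the Binomial$\{n,(1-\varepsilon)/2\}$ distribution. The normal approximation gives $k/n=1/2-\{z(\kappa)+o(1)\}/(2\sqrt n)$. The same argument, applied to the empirical distribution function of the sample with slope $f(\theta)$, gives the second limit. □
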